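\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\title[]{A short proof of the $L^1$ eigenvalue bound for the indefinite Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Cuenin--Ibrogimov bound for the eigenvalues of the
indefinite Laplacian with a complex integrable potential. It consists of one
integration by parts and the inequalities $\sin t\le\min\{1,t\}$ and
$t\le\sinh t$, and it treats non-real and embedded eigenvalues together. The
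resulting bound is strictly stronger off the coordinate axes, so the original
enclosure is not optimal there. The same argument identifies the optimal
enclosure for non-real eigenvalues.
\end{abstract}

\maketitle

\section{Introduction and main results}
\noindent
Abramov, Aslanyan and Davies \cite{AAD} showed that the non-real eigenvalues of a
Schr\"odinger operator on the line with a complex potential $V$ lie in the disc
$|\la|^{1/2}\le\frac12\|V\|_1$. This note concerns the corresponding question for
\begin{equation}\label{HV}
H_V:=\sgn(x)(-\partial_x^2+V)\qquad\mbox{in}\qquad L^2(\R)\,.
\end{equation}

Because of the weight, \eqref{HV} can have non-real eigenvalues even if $V$ is
real. For real potentials, bounds on these eigenvalues were obtained in
\cite{BPT,Phi} by Krein space methods, and Behrndt, Schmitz and Trunk \cite{BST}
proved that $|\la|^{1/2}\le\|V\|_1$. Cuenin and Ibrogimov \cite[Thm.~1]{CI}
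replaced this disc by the smaller region \eqref{CIbound} below, and admitted
complex potentials, delta potentials and embedded eigenvalues.\footnote{All
statements quoted from \cite{CI} refer to the arXiv version dated April 22, 2020.}

Their proof, the only one we know of, has two main parts. The free Green's
function is estimated in the four quadrants through a case analysis of its
critical points \cite[Lem.~1]{CI}. A limiting absorption argument then extends
the Birman--Schwinger principle to real eigenvalues \cite[Lem.~2]{CI}. We replace
the first part by two lines of inequalities and dispense with the second. The
other theorems of \cite{CI}, such as those on $L^p$-potentials, are not discussed.

Throughout, $V$ is a complex function in $L^1(\R)$ or, more generally, a finite
complex Borel measure with total variation $\|V\|_1$. For $\la\neq0$ we put
\begin{equation}\label{tau}
\tau=\tau(\la):=\frac{|\Im(\la)|}{|\la|+|\Re(\la)|}\in[0,1]\,.
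\end{equation}
Thus $\tau=0$ precisely on the real axis and $\tau=1$ precisely on the imaginary
axis.

\begin{Theorem}\label{thm:main}
Every eigenvalue $\la\in\C$ of $H_V$ satisfies
\begin{equation}\label{CIbound}
\sqrt2\,|\la|\le\sqrt{|\la|+|\Re(\la)|}\;\|V\|_1\,.
\end{equation}
If $\la\ne0$, it satisfies the stronger inequality
\begin{equation}\label{newbound}
2|\la|\le(2-\tau)\,\|V\|_1^2\,.
\end{equation}
\end{Theorem}

\begin{Remark}
\begin{enumerate}[\upshape(i)]
\item Our Green's function is the one computed in \cite{BST}, and the reduction
of its estimate to the diagonal appears in \cite{FLS,CI}. Evaluating a Green's
function identity at a maximum point of the solution is a classical device for
Lyapunov-type inequalities, usually attributed to Nehari \cite{Neh}. The new
ingredient is the estimate \eqref{sine}, which makes it unnecessary to locate any
critical point.
\item According to \cite[Rem.~1(i)]{CI}, every non-real boundary point of the
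region \eqref{CIbound} is an eigenvalue for some potential of the given norm.
This claim needs correction. By \eqref{compare}, the bound \eqref{newbound} is
strictly stronger than \eqref{CIbound} when $0<\tau<1$, so equality in
\eqref{CIbound} is impossible off the axes, even for delta potentials.
\end{enumerate}
\end{Remark}

In particular, the constant $3\sqrt3/8\approx0.650$ in \cite[Cor.~1]{CI} can be
lowered.

\begin{Corollary}\label{cor:imag}
Every eigenvalue $\la$ of $H_V$ satisfies
\[
|\Im(\la)|\le\frac{\sqrt5-1}{2}\,\|V\|_1^2\,.
\]
\end{Corollary}

The proof of Theorem~\ref{thm:main} also yields the optimal enclosure. Its form,
and the use of delta potentials as optimizers, follow the half-line theorem of
Frank, Laptev and Seiringer \cite[Thm.~1.1]{FLS}. For $0<\tau\le1$, let
\[
\kappa(\tau):=\max_{u\ge0}\,\bigl|i+e^{(i-\tau)u}\bigr|\,.
\]
The maximum exists because the modulus equals $\sqrt2$ at $u=0$ and tends to $1$
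at infinity.

\begin{Theorem}\label{thm:opt}
Let $\la\in\C\setminus\R$. If $\la$ is an eigenvalue of $H_V$, then
\begin{equation}\label{optbound}
2|\la|^{1/2}\le\kappa(\tau)\,\|V\|_1\,.
\end{equation}
Conversely, $\la$ is an eigenvalue for a delta potential which gives equality in
\eqref{optbound}. It is also an eigenvalue for bounded, compactly supported
potentials whose norms are arbitrarily close to $2|\la|^{1/2}/\kappa(\tau)$.
\end{Theorem}

Section~\ref{sec:def} recalls the meaning of the eigenvalue equation, and
Section~\ref{sec:green} estimates the Green's function. The proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}. The remainder of
Section~\ref{sec:proofs} proves Corollary~\ref{cor:imag} and
Theorem~\ref{thm:opt}.

\section{Definition of the operator $H_V$}\label{sec:def}
\noindent
Functions $\psi\in H^1(\R)$ are continuous, vanish at infinity and obey
$\|\psi\|_\infty^2\le\|\psi\|_2\|\psi'\|_2$. Hence the form
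$\int|\psi'|^2\,\rd x+\int|\psi|^2\,\rd V$ is closed and sectorial on $H^1(\R)$.
As in \cite{CI}, $H_V$ is $\sgn(x)$ times the operator associated with this form
\cite[Thm.~VI.2.1]{Kato}. Thus $\la$ is an eigenvalue of $H_V$ if and only if
some non-zero $\psi\in H^1(\R)$ solves
\begin{equation}\label{ev}
\psi''=V\psi-\la\sgn(x)\,\psi
\end{equation}
in the sense of distributions. Nothing else about $H_V$ will be used.

Reflecting $\psi$ and $V$ about the origin turns $\la$ into $-\la$, and
conjugating them turns $\la$ into $\overline{\la}$. Neither operation changes
$\|V\|_1$, $|\la|$, $|\Re(\la)|$ or $\tau$.

\section{The free Green's function}\label{sec:green}
\noindent
Let $\la\ne0$ and $\Im(\la)\ge0$, and write $\la=k^2$ with $k=a+ib$ and
$a,b\ge0$. Since $\Im(\la)=2ab$ and $|\la|+|\Re(\la)|=2\max\{a,b\}^2$, we have
$\tau=\min\{a,b\}/\max\{a,b\}$. Consequently,
\begin{equation}\label{tauab}
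\tau a\le b\,,\qquad\frac{|\la|+|\Re(\la)|}{|\la|}=\frac{2}{1+\tau^2}\,.
\end{equation}
For $s\ge0$, define
\[
g_s(x):=\begin{cases}
e^{ik(x+s)}+i\,e^{ik|x-s|}\,,&x\ge0\,,\\
(1+i)\,e^{iks}e^{kx}\,,&x\le0\,.
\end{cases}
\]
This function is continuous, and both $g_s$ and $g_s'$ are bounded, also for real
$\la$. The derivative jumps by $-2k$ at $x=s$ and is continuous elsewhere (if
$s>0$, both one-sided derivatives at the origin equal $(1+i)ke^{iks}$). Therefore
\begin{equation}\label{green}
g_s''=-\la\sgn(x)\,g_s-2k\,\delta_s\,.
\end{equation}

\begin{Lemma}\label{lem}
For every $s\ge0$,
\[
\|g_s\|_\infty^2\le\sup_{t\ge0}\,\bigl|i+e^{ikt}\bigr|^2\le4-2\tau\,.
\]
\end{Lemma}

\begin{proof}
The first inequality holds because $|g_s(x)|\le|i+1|$ for $x\le0$, and
$g_s(x)=e^{ik|x-s|}\bigl(i+e^{2ik\min\{x,s\}}\bigr)$ for $x\ge0$. For the second,
let $t\ge0$. Since $\sin(at)$ is at most $1$ and at most $at$, and
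$\tau at\le bt\le\sinh(bt)$,
\begin{equation}\label{sine}
\sin(at)\le(1-\tau)+\tau at\le1-\tau+\sinh(bt)\,.
\end{equation}
As $2e^{-bt}\sinh(bt)=1-e^{-2bt}$, it follows that
\[
\bigl|i+e^{ikt}\bigr|^2=1+e^{-2bt}+2e^{-bt}\sin(at)
\le2+2(1-\tau)e^{-bt}\le4-2\tau\,.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
The case $\la=0$ is trivial. Let $\la\neq0$, let $\psi$ be an eigenfunction, and
let $s$ be a point where $|\psi|$ is maximal. After a reflection we may assume
that $s\ge0$, and after a conjugation that $\Im(\la)\ge0$.

Consider the Wronskian $W:=\psi'g_s-\psi g_s'$. The product rule applies to it,
since $\psi$ and $g_s$ are locally absolutely continuous with derivatives of
locally bounded variation. By \eqref{ev} and \eqref{green},
\[
W'=\psi''g_s-\psi g_s''=g_s\psi\,V+2k\,\psi(s)\,\delta_s\,.
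\]
The right-hand side is a finite measure, so $W$ has limits at $\pm\infty$. They
vanish, because $W\in L^2(\R)$ by the boundedness of $g_s$ and $g_s'$.
Integrating over $\R$, we get
\[
2k\,\psi(s)=-\int_\R g_s\psi\,\rd V\,.
\]
Since $|\psi(s)|=\|\psi\|_\infty>0$, this implies
\begin{equation}\label{key}
2|k|\le\|g_s\|_\infty\,\|V\|_1\,.
\end{equation}
Squaring and applying Lemma~\ref{lem} gives \eqref{newbound}. Finally,
\eqref{CIbound} follows from \eqref{newbound}, because by \eqref{tauab}
\begin{equation}\label{compare}
\frac{|\la|+|\Re(\la)|}{|\la|}-(2-\tau)=\frac{\tau(1-\tau)^2}{1+\tau^2}\ge0\,.
\end{equation}
This completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:imag}}
We may assume that $\la\neq0$. By \eqref{tau}, \eqref{tauab} and \eqref{newbound},
\[
|\Im(\la)|=\frac{2\tau|\la|}{1+\tau^2}
\le\frac{\tau(2-\tau)}{1+\tau^2}\,\|V\|_1^2\,.
\]
The number $\gamma:=(\sqrt5-1)/2$ satisfies $1+\gamma=1/\gamma$, and so
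$\gamma(1+\tau^2)-\tau(2-\tau)=(\tau-\gamma)^2/\gamma\ge0$.\qed

\subsection{Proof of Theorem~\ref{thm:opt}}
We normalize as in Section~\ref{sec:main}; now $a,b>0$. By \eqref{key} and
Lemma~\ref{lem}, the bound \eqref{optbound} follows once we know that
$\sup_{t\ge0}|i+e^{ikt}|\le\kappa(\tau)$. If $a\ge b$, then $\tau=b/a$ and the
substitution $u=at$ gives equality. If $a<b$, then \eqref{sine} also holds with
$1$ in place of $\tau$, so the supremum is at most $\sqrt2\le\kappa(\tau)$.

For the converse, the symmetries of Section~\ref{sec:def} allow us to assume that
$a\ge b>0$. Choose $s\ge0$ such that $|g_s(s)|=|i+e^{2iks}|=\kappa(\tau)$. Then
$g_s\in H^1(\R)$, and \eqref{green} says that $g_s$ solves \eqref{ev} for
\[
V:=-\frac{2k}{g_s(s)}\,\delta_s\,,\qquad\|V\|_1=\frac{2|k|}{\kappa(\tau)}\,.
\]

To obtain bounded potentials, let $I_\eps:=[s,s+\eps]$ and
$\psi_\eps:=\eps^{-1}\int_{I_\eps}g_r\,\rd r$. This function belongs to
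$H^1(\R)$, since $g_r$ and $g_r'$ decay exponentially, uniformly in
$r\in I_\eps$. Averaging \eqref{green} gives
\[
\psi_\eps''=-\la\sgn(x)\,\psi_\eps-2k\,\eps^{-1}\mathbf{1}_{I_\eps}\,.
\]
As $g_r(x)$ is jointly continuous in $r$ and $x$, we have
$\sup_{x\in I_\eps}|\psi_\eps(x)-g_s(s)|\to0$ as $\eps\to0^+$. For small $\eps$
we can therefore define a bounded potential by $V_\eps:=-2k/(\eps\psi_\eps)$ on
$I_\eps$ and $V_\eps:=0$ elsewhere. Then $\psi_\eps$ solves \eqref{ev} with the
potential $V_\eps$, and $\|V_\eps\|_1\to2|k|/\kappa(\tau)$.\qed

\end{document}
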